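# A short elementary proof of the Lund–Petridis pinned distance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a set of $N$ points in the plane over a field of characteristic $p\neq2$, and suppose that not all distances in $A$ are zero. We give a short, self-contained proof that some point of $A$ determines at least $\frac18\min\{N^{2/3},p\}$ distances, with $p=\infty$ in characteristic zero. This contains the theorem of Lund and Petridis. The algebra in the proof consists of solving an underdetermined linear system, differentiating, and counting roots of polynomials in one variable.

## 1. Introduction

Throughout, $F$ is a field and $p$ is its characteristic, with $p=\infty$ in characteristic zero. For $v\in F^2$ write $\|v\|=v\cdot v=v_1^2+v_2^2$. For a finite nonempty set $A\subset F^2$, put $N=|A|$ and
$$\Delta_{\rm pin}(A)=\max_{a\in A}\,\bigl|\{\|a-b\|:b\in A\}\bigr|.$$

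**Theorem 1.** *Suppose that $p\ne2$ and that $\|a-b\|\neq0$ for some $a,b\in A$. Then*
$$\Delta_{\rm pin}(A)\ \ge\ \tfrac18\min\{N^{2/3},\,p\}.$$

The main theorem of Lund and Petridis [LP] states that, under the same hypotheses, $\Delta_{\rm pin}(A)\ge cN^{20/37}$ whenever $N\le p^{8/5}$. In that range $p\ge N^{5/8}$, so Theorem 1 gives
$$\Delta_{\rm pin}(A)\ge\tfrac18N^{5/8}\ge\tfrac18N^{20/37}.$$
Their theorem therefore follows in full, with $c=1/8$.

### Previous results

Bourgain, Katz and Tao [BKT] obtained the first exponent above $1/2$ over prime fields, by applying an incidence bound to perpendicular bisectors. Stevens and de Zeeuw [SZ] obtained the exponent $8/15$ over general fields. Lund and Petridis reached $20/37$ by combining the incidence theorem of [SZ] with a study of bisector energy.

Murphy, Petridis, Pham, Rudnev and Stevens [MPPRS] proved $\Delta_{\rm pin}(A)\gg N^{2/3}$ for $N\le p^{4/3}$. This implies the Lund–Petridis theorem on passing to a subset. They also proved $\Delta_{\rm pin}(A)\gg p$ for $A\subset\mathbb F_p^2$ with $N\ge p^{5/4}$. The proofs in [SZ], [LP] and [MPPRS] all rest on Rudnev's point–plane incidence theorem.

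In 2026, Lewko [L] proved that $m$ points and $n$ lines in $F^2$ have
$$O\bigl((mn)^{2/3}+m+n+mn/p\bigr)\tag{1}$$
incidences. Miao and Xie [MX] obtained this bound independently, stating it for prime fields. Yu [Y] explains and refines both proofs. With further machinery, (1) leads to larger exponents in distance problems. An observation of Pham giving the exponent $4/5$ for $N\le p^{5/4}$ is recorded in [H, Remark 8.12], and nearly linear bounds for unpinned distances are proved in [PSTX].

The simplest previously available proof of the Lund–Petridis theorem that I know is Lewko's proof of (1), followed by the bisector argument of [BKT, SZ]. That route already gives Theorem 1 up to the constant.

### What is new

The contribution of this note is the proof. Lewko constructs a polynomial in two point variables and one slope variable, and shows that it vanishes to high order at points lying on many lines. To conclude, he must then:

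1. pass to the squarefree part of the polynomial;
2. take a transcendental slope and use Gauss's lemma to preserve squarefreeness over the rational function field;
3. prove a multiplicity lemma, by removing the factors constant in that direction, establishing coprimality with a derivative, and carrying out a Bézout-type dimension count;
4. count separately the incidences at points where the restricted polynomial vanishes identically.

The proof of Miao and Xie likewise needs a Bézout-type bound and a separate analysis of exceptional factors (see [Y, §3]).

We keep Lewko's opening construction and remove all four of these steps. After discarding points and lines with few incidences, we choose the polynomial $Q$ of least degree in $y$. A $2\times2$ Wronskian then shows that $\partial Q/\partial y$ satisfies the same conditions, which is a contradiction. The argument needs no factorization in several variables, no field extension, no form of Bézout's theorem and no exceptional set.

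The scheme of choosing a minimal polynomial and differentiating it comes from the proofs of the joints theorem in [KSS, Q]. Pham, Shen, Tran and Xue [PSTX] use a related minimal-degree argument, with derivatives along lifted lines and Wronskians, in a much longer proof about lines in three-space. They take Lewko's planar theorem as an input. The observation here is that in the plane such an argument suffices on its own.

The proofs below use none of the cited results.

## 2. Points and lines

Let $I(P,L)$ denote the number of pairs $(q,\ell)\in P\times L$ with $q\in\ell$. The following inequality is Lewko's, with slightly larger constants. Subscripts $y$ and $t$ denote formal partial derivatives.

**Proposition 2.** *Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $F^2$. For every integer $d$ with $1\le d\le p$,*
$$I(P,L)\le d^2+\frac{4mn}{d}+2m+n.$$

*Proof.* Assume $n\ge1$ and put $s=\lceil 2n/d\rceil$. Delete the vertical lines, which account for at most $m$ incidences. Then, for as long as possible, delete a point on fewer than $2s$ remaining lines, or a line with at most $1+2d/s$ remaining points. The total number of incidences lost is at most
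$$m+(2s-1)m+\Bigl(1+\frac{2d}{s}\Bigr)n\ \le\ \frac{4mn}{d}+2m+n+d^2 .$$
So it suffices to show that no incidence remains.

Suppose that one does, and let $P$ and $L$ now denote the remaining sets. Both are nonempty. Every point of $P$ lies on at least $2s$ lines of $L$, and these lines have distinct slopes. Every line of $L$ contains more than $1+2d/s$ points of $P$, and these points have distinct $x$-coordinates.

**Step 1: a minimal polynomial.** Call $Q\in F[x,y,t]$ *admissible* if it has total degree less than $d$ in $x,y$, has degree less than $s$ in $t$, and satisfies
$$Q(x,\alpha x+\beta,\alpha)=0\ \text{ in }F[x]\qquad\text{for every line }y=\alpha x+\beta\text{ of }L.\tag{2}$$
Condition (2) consists of at most $nd$ homogeneous linear equations in $sd(d+1)/2>nd$ coefficients. Hence a nonzero admissible $Q$ exists. Choose one of least degree in $y$.

This $Q$ involves $y$. Otherwise (2) would give at least $2s$ roots of $Q$, viewed as a polynomial in $t$ over $F[x]$. Since $1\le\deg_yQ<p$, we have $Q_y\ne0$. We show that $Q_y$ satisfies (2). It is then admissible, contradicting the choice of $Q$.

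**Step 2: rotate a line about a point.** Fix $(x_0,y_0)\in P$ and write
$$R(x,t)=Q\bigl(x,\ y_0+t(x-x_0),\ t\bigr)=\sum_{j\ge0}c_j(t)\,(x-x_0)^j .$$
Each factor $t$ introduced by the substitution comes with a factor $x-x_0$, so $\deg c_j<s+j$. By (2), every $c_j$ vanishes at the slopes of the lines of $L$ through $(x_0,y_0)$. There are at least $2s$ such slopes, so $c_0=\dots=c_s=0$. Thus $(x-x_0)^{s+1}$ divides $R$, and therefore also divides $R_t$.

**Step 3: count roots along a line.** Fix a line $y=\alpha x+\beta$ of $L$. It contains $k$ points of $P$, where $(k-1)s>2d$. Put
$$U(x)=Q_y(x,\alpha x+\beta,\alpha),\qquad V(x)=xU(x)+Q_t(x,\alpha x+\beta,\alpha).$$
Both have degree less than $d$, because $\deg U<d-1$. We must show that $U=0$, so suppose $U\ne0$.

For each of the $k$ points $(x_0,y_0)$, the chain rule gives $R_t(x,\alpha)=V-x_0U$. By Step 2,
$$(x-x_0)^{s+1}\ \text{ divides }\ V-x_0U.\tag{3}$$
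It follows that the Wronskian
$$W=UV'-U'V=U\,(V-x_0U)'-U'\,(V-x_0U)$$
is divisible by $(x-x_0)^s$ for $k$ different values of $x_0$. Since $\deg W<2d<ks$, we get $W=0$.

This forces $V=cU$ for some $c\in F$. Indeed, choose $c$ so that $H=V-cU$ has no term of degree $\deg U$. If $H\ne0$, the coefficient of $x^{\deg U+\deg H-1}$ in $W=UH'-U'H$ is $\deg H-\deg U$ times the product of the leading coefficients of $U$ and $H$. This is nonzero because $0<|\deg H-\deg U|<p$. So $H=0$.

Now (3) says that $(x-x_0)^{s+1}$ divides $(c-x_0)U$. At least $k-1$ of the values $x_0$ differ from $c$. Hence $U$ has at least $(k-1)(s+1)>d$ roots counted with multiplicity, which is impossible.

Therefore $U=0$ for every line of $L$. So $Q_y$ satisfies (2), giving the required contradiction. $\square$

## 3. Proof of Theorem 1

We use the standard bisector argument [BKT, SZ]. Put $D=\Delta_{\rm pin}(A)$ and $d=8D$, and suppose for a contradiction that $d<\min\{N^{2/3},p\}$.

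For each $a\in A$, distance from $a$ splits $A$ into at most $D$ classes. By Cauchy–Schwarz, at least $N^3/D$ triples $(a,b,o)\in A^3$ satisfy $\|a-b\|=\|a-o\|$. Fix an $o$ that occurs as the last entry of at least $N^2/D$ of them, and translate $A$ so that $o=0$. Then at least $N^2/D$ pairs $(a,b)\in A^2$ satisfy
$$2\,a\cdot b=\|b\|.\tag{4}$$
We bound the number of these pairs in three cases.

*Pairs with $b=0$.* There are $N$ of these.

*Pairs with $b\ne0$ and $\|b\|=0$.* The line $Fb$ has slope a square root of $-1$, so there are at most two such lines. It equals $\{z:z\cdot b=0\}$, so (4) forces $a\in Fb$. All distances within $Fb$ are zero, so by hypothesis some $w\in A$ lies off it. Since $2\,w\cdot b\neq0$, the distances
$$\|w-\lambda b\|=\|w\|-2\lambda\,(w\cdot b),\qquad\lambda\in F,$$
are all different. Hence $|A\cap Fb|\le D$, and this case contributes at most $2D^2$ pairs.

*Pairs with $\|b\|\ne0$.* Put $b^*=b/\|b\|$. Then (4) says that $a$ lies on the line $\{z:2\,z\cdot b^*=1\}$. This line determines $b^*$, and hence also $b=b^*/\|b^*\|$. We are therefore counting incidences between $N$ points and at most $N$ distinct lines. By Proposition 2 there are at most $d^2+4N^2/d+3N$ of them.

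Adding the three bounds and using $2D^2\le d^2$ gives
$$\frac{8N^2}{d}=\frac{N^2}{D}\le 2d^2+\frac{4N^2}{d}+4N,$$
that is,
$$2N^2\le d^3+2dN .$$
But $d^3<N^2$ by assumption. Since $d\ge8$, this also gives $8d^2<N^2$, so $2d<N$. The right-hand side is therefore less than $2N^2$, a contradiction. $\square$

**Remarks.** The proof applies to any nondegenerate binary quadratic form, with its bilinear form in place of the dot product, since such a form vanishes on at most two lines through the origin. Also, taking $d=\min\{p,\lceil(mn)^{1/3}\rceil\}$ in Proposition 2 gives (1). Section 2 is thus a complete proof of the Szemerédi–Trotter bound (1) over every field.
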